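\documentclass[runningheads,11pt]{llncs}

\usepackage{a4wide}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\opt}{\ensuremath{\textsc{OPT}}\xspace}
\newcommand{\algRank}{\textsc{StackRank}\xspace}

\begin{document}

\title{A Short Proof for Coloring Intervals in Two Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Coloring Intervals in Two Batches}
\institute{}
\maketitle

\begin{abstract}
In two-batch coloring, a graph is revealed in two parts, and the first
part must be colored irrevocably before the second is seen. Boyar,
Epstein, Favrholdt, Larsen, and Levin proved that the optimal competitive
ratio for interval graphs is $3/2$ if the intervals themselves are
revealed, while it is $2$ if only the graph is revealed. The difficult
part of this result is the upper bound of $3/2$. We give a short,
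self-contained proof of it, in which the second batch is colored with no
reference to the first, and its colors are then read as positions in a
stack. The algorithm runs in polynomial time and uses at most
$\omega+\floor{\omega_2/2}\leq\floor{3\omega/2}$ colors, where $\omega$ and
$\omega_2$ are the maximum clique sizes of the whole input and of the
second batch.
\end{abstract}

\section{Introduction}

We consider the problem of coloring intervals that arrive in two
{\em batches}. An algorithm receives a finite family of intervals on the
real line and assigns a positive integer color to each of them. It then
receives a second family, which it must color without changing any earlier
decision. The coloring must be {\em proper}, meaning that intersecting
intervals have different colors, and its cost is the largest color used.

Let $A(\sigma)$ be the cost of a deterministic algorithm $A$ on the input
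$\sigma$, and let $\opt(\sigma)$ be the least cost of a proper coloring of
$\sigma$. We call $A$ {\em $\rho$-competitive} if
$A(\sigma)-\rho\cdot\opt(\sigma)$ is bounded above by a constant, and
{\em strictly $\rho$-competitive} if this difference is never positive. The
infimum of such values of $\rho$ is the {\em (strict) competitive ratio}
of~$A$.

The {\em depth} of a point is the number of intervals containing it. It is
classical that the chromatic number and the maximum clique size of a family
of intervals both equal its maximum depth $\omega$. If the intervals arrive
one by one, then $3\omega-2$ colors are sufficient and sometimes necessary,
as shown by Kierstead and Trotter~\cite{KT81}. Coloring in batches was
studied by Boyar et~al.~\cite{BEFLL}, whose paper also treats trees and sum
coloring. Our subject is their theorem that, for two batches of intervals,
the optimal competitive ratio and the optimal strict competitive ratio are
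both $3/2$.

\paragraph{The earlier proof.}
The algorithm of~\cite{BEFLL} colors the first batch from left to right,
keeping the free colors on a stack. The second batch is colored in
$\floor{\omega/2}$ rounds, with an extra step if $\omega$ is odd. In each
round, the line is split into regions at the large first-batch cliques, and
first-batch intervals are cut at the region boundaries. In each region, two
chains of disjoint second-batch intervals are built by crossover
operations. One chain gets a first-batch color and the other gets a new
color. The analysis uses a structural lemma on the endpoint orders of
maximal cliques and a four-part loop invariant linking the two batches.
This description refers to Section~3.2 of the arXiv version, and we are not
aware of a later simplification.

\paragraph{The new proof.}
We keep the stack rule for the first batch and replace the procedure for
the second. The second batch is first given an optimal coloring of its own,
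in which no color at a point exceeds twice the second-batch depth of that
point. An interval with color $j$ in this coloring then receives the $j$th
color {\em from the bottom of the stack}, taken at any point of the
interval. One inequality shows that the stack has at least $j$ entries along
the whole interval, so this entry does not change there, and properness is
immediate. No rounds, regions, clique orderings, or parity cases are needed.
The proof also gives the finer bound $\omega+\floor{\omega_2/2}$, where
$\omega_2$ is the maximum depth of the second batch.

\paragraph{Related techniques.}
Arrangements of intervals that stay within a factor of two of the local
depth underlie the $2$-approximation algorithms of Alicherry and
Bhatia~\cite{AB03} and Kumar and Rudra~\cite{KR05} for optical network
design (see also~\cite{CKM}). Such a coloring is also implicit in the pairs
of chains built in~\cite{BEFLL}. We therefore do not claim its existence
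(Lemma~\ref{lem:ranks}) as new. We obtain it directly, by one exchange rule
applied to an arbitrary optimal coloring. Exchanging two colors is Kempe's
classical device, and the crossover of~\cite{BEFLL} is also an instance of
it. Our contribution is this direct argument, together with the use of stack
positions to separate the two batches. The lower bound constructions come
from~\cite{BEFLL,KT81} and are included to make the result complete.

\section{Interval Coloring in Two Batches}

Intervals are nonempty and bounded. Each may contain both, one, or neither
of its endpoints, and the same interval may occur several times. For
$i=1,2$, let $d_i(x)$ be the number of intervals of batch $i$ containing the
point $x$, and let
\[
\omega=\max_x\,\bigl(d_1(x)+d_2(x)\bigr)
\qquad\text{and}\qquad
\omega_2=\max_x\, d_2(x)\,.
\]
Thus, $\opt=\omega\geq\omega_2$. Neither number is known to the algorithm
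when it colors the first batch.

\subsection{Known interval representation}

We begin with the lower bound. It is the construction of Kierstead and
Trotter~\cite{KT81} as specialized in~\cite{BEFLL}, here with two
parameters.

\begin{lemma}\label{lem:lower}
Let $a\geq b\geq 0$ be integers with $a\geq 1$. For every algorithm, there
is an input with $\omega=a+b$ and $\omega_2=2b$ on which it uses at least
$a+2b$ distinct colors.
\end{lemma}
\begin{proof}
For $i=0,1,\ldots,\binom{a+2b}{a}$, the first batch contains a group of $a$
copies of $[4i,4i+1]$. If the algorithm uses more than $a+2b$ colors on this
batch, choose any two groups $i<j$. Otherwise, the pigeonhole principle
gives two groups $i<j$ with the same set of colors.

The second batch has $b$ copies of $[4i+1,4i+2]$ and $b$ copies of
$[4i+2,4j]$. These two intervals share only the point $4i+2$, which lies in
no first-batch interval. Hence, $\omega_2=2b$ and
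$\omega=\max\{a+b,2b\}=a+b$. The new intervals need $2b$ distinct colors,
and each of them meets group $i$ or group $j$. If these groups have the same
$a$ colors, at least $a+2b$ colors are therefore used.
\qed\end{proof}

We now present the algorithm \algRank, which matches this bound. The
endpoints occurring in a batch divide the line into finitely many
{\em cells}, namely the endpoints themselves and the maximal open intervals
containing no endpoint. Each interval of the batch is a union of consecutive
cells, and none of them meets the leftmost cell.

\subsubsection{First batch.}
The first batch is colored by the stack rule of~\cite{BEFLL}, given as
Algorithm~\ref{alg:first}. Within lines~\ref{line:push} and~\ref{line:pop},
the intervals are handled in input order.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE Start with a stack holding the colors $1,2,3,\ldots$, listed from the
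  top
\FOR{each cell $C$ of the first batch, from left to right}
  \STATE Push the color of each interval whose last cell immediately
    precedes $C$ \label{line:push}
  \STATE Pop a color for each interval whose first cell is $C$, and assign
    it to that interval \label{line:pop}
\ENDFOR
\end{algorithmic}
\caption{\algRank on the first batch.}
\label{alg:first}
\end{algorithm}

A color is off the stack exactly while the sweep is inside an interval that
has received it. Hence, the coloring is proper, and at most
$\max_x d_1(x)\leq\omega$ colors are off the stack at any time. When color
$c$ is first popped, all of $1,\ldots,c$ are off the stack, so no color
above $\max_x d_1(x)$ is ever touched. (This also proves the classical fact
that the chromatic number equals the maximum depth.)

Consequently, for any $N\geq\omega$, replaying the sweep with the finite
initial stack $1,\ldots,N$ gives the {\em same} coloring. This allows us to
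choose $N$ after seeing the second batch. In the replay, let $S(x)$ be the
stack just after the cell containing $x$ has been handled. It consists of
the $N-d_1(x)$ colors in $\{1,\ldots,N\}$ that are not used on first-batch
intervals containing $x$. Let $S_j(x)$ be its $j$th entry from the bottom.

\begin{lemma}\label{lem:stack}
If $I$ is an interval and $1\leq j\leq N-d_1(x)$ for all $x\in I$, then
$S_j(x)$ is the same color for all $x\in I$.
\end{lemma}
\begin{proof}
The first-batch cells meeting $I$ are consecutive. In the step from one of
them to the next, the stack first grows and then shrinks, and it has at
least $j$ entries both before and after the step. Thus, it has at least $j$
entries throughout, and its $j$th entry from the bottom is not touched.
\qed\end{proof}

\subsubsection{Second batch.}
The next lemma concerns the second batch alone. We call its colors
{\em ranks}, to distinguish them from the final colors.

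\begin{lemma}\label{lem:ranks}
One can find, in polynomial time, a proper coloring $r$ of the second batch
with ranks in $\{1,\ldots,\omega_2\}$ such that $r(I)\leq 2d_2(x)$ whenever
$x\in I$.
\end{lemma}
\begin{proof}
Let $P$ consist of one point from each cell of the second batch. A rank is
{\em present} at $x$ if some interval containing $x$ has that rank, and $x$
is {\em good} if no rank present at $x$ exceeds $2d_2(x)$. It suffices to
make all points of $P$ good. Start with any proper coloring with ranks in
$\{1,\ldots,\omega_2\}$.

Let $x$ be the leftmost point of $P$ that is not good, and let $t>2d_2(x)$
be a rank present at $x$. Let $p$ be the rightmost point of $P$ with
\[
p<x \qquad\text{and}\qquad 2d_2(p)<t\,.
\]
Such a point exists, since the leftmost point of $P$ lies in no interval. As
$p$ is good, $t$ is not present at $p$. As $d_2(p)+d_2(x)<t$, some rank
$s\in\{1,\ldots,t\}$ is present at neither $p$ nor $x$. Since $t$ is present
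at $x$, we have $s<t$.

Exchange the ranks $s$ and $t$ on all intervals lying entirely to the right
of $p$. No interval of rank $s$ or $t$ contains $p$, so the coloring stays
proper. Nothing changes at $p$ or to its left. Each $y\in P$ with $p<y<x$
stays good, since $s<t\leq 2d_2(y)$ by the choice of $p$. At $x$, the only
change is that rank $t$ is replaced by $s$.

Thus, the sum of the ranks present at $x$ decreases, while all earlier points
of $P$ stay good. This sum is at most $\omega_2^2$, so $x$ becomes good after
at most $\omega_2^2$ exchanges, and all points are good after at most
$|P|\cdot\omega_2^2$ exchanges.
\qed\end{proof}

Algorithm~\ref{alg:second} uses the ranks as positions in the stack.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE Compute ranks $r$ as in Lemma~\ref{lem:ranks}
\STATE $N\gets\omega+\floor{\omega_2/2}$
\STATE Replay Algorithm~\ref{alg:first} on the first batch with the initial
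  stack $1,\ldots,N$, recording the stacks $S(x)$
\FOR{each second-batch interval $I$}
  \STATE Choose any $x\in I$ and give $I$ the color $S_{r(I)}(x)$
\ENDFOR
\end{algorithmic}
\caption{\algRank on the second batch.}
\label{alg:second}
\end{algorithm}

\begin{lemma}\label{lem:upper}
\algRank colors every input properly, and its largest color is at most
$\omega+\floor{\omega_2/2}$.
\end{lemma}
\begin{proof}
Let $I$ be a second-batch interval and let $x\in I$. The integer $r(I)$ is at
most $2d_2(x)$ and at most $\omega_2$, so it is at most their average,
rounded down. Since $d_1(x)+d_2(x)\leq\omega$, this gives
\[
r(I)\;\leq\; d_2(x)+\floor{\omega_2/2}\;\leq\; N-d_1(x)\,.
\]
Thus, $S_{r(I)}(x)$ exists, and by Lemma~\ref{lem:stack}, it is the color of
$I$ for {\em every} $x\in I$.

Now fix a point $x$. The second-batch intervals containing $x$ have distinct
ranks, so their colors are distinct entries of $S(x)$. The first-batch
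intervals containing $x$ have distinct colors outside $S(x)$. Hence, the
coloring is proper, and all its colors lie in $\{1,\ldots,N\}$.
\qed\end{proof}

Since $\omega_2\leq\omega$, Lemma~\ref{lem:upper} bounds the cost by
$\floor{3\omega/2}$. For every $\omega\geq 1$, Lemma~\ref{lem:lower} with
$a=\lceil\omega/2\rceil$ and $b=\floor{\omega/2}$ forces this many colors.
As $\omega$ can be arbitrarily large, an additive constant cannot improve the
ratio. We have obtained the theorem of Boyar et~al.:

\begin{theorem}\label{thm:known}
For two batches with known interval representation, the optimal competitive
ratio and the optimal strict competitive ratio are both $\frac32$. The
polynomial time algorithm \algRank uses at most
$\floor{\frac32\opt(\sigma)}$ colors on every input $\sigma$, and this is best
possible for every value of $\opt(\sigma)$.
\end{theorem}

\subsection{Unknown interval representation}

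Finally, suppose that the algorithm sees only the vertices and edges of the
interval graph. To complete the separation between the two models, we recall
the argument of~\cite{BEFLL} for this case. It is already short, and we make
no change to its construction.

\begin{theorem}\label{thm:unknown}
For two batches with unknown interval representation, the optimal competitive
ratio and the optimal strict competitive ratio are both $2$.
\end{theorem}
\begin{proof}
Coloring each batch optimally, with the second batch starting just above the
largest color of the first, costs at most $2\omega$.

For the lower bound, let $q\geq 1$. The first batch is a disjoint union of
more than $\binom{4q}{q}$ cliques of size $q$ and more than $\binom{4q}{2q}$
cliques of size $2q$. If the algorithm uses more than $4q$ colors, the second
batch is empty. Otherwise, two small cliques have the same color set $C$, and
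two large cliques have the same color set $C'$. Choose
$D\subseteq C'\setminus C$ with $|D|=q$.

Represent the two small cliques by copies of $[5,6]$ and $[9,10]$,
respectively. In one of the two large cliques, use $[0,3]$ for the vertices
with colors in $D$ and $[0,1]$ for the rest. In the other, use $[12,15]$ and
$[14,15]$ in the same way. Place the remaining cliques disjointly beyond $15$.
The second batch has $q$ copies each of $[2,8]$ and $[7,13]$. These $2q$
vertices form a clique, and each has neighbors of all $2q$ colors in
$C\cup D$. In either case, at least $4q$ colors are used while $\omega=2q$,
and $q$ is arbitrary.
\qed\end{proof}

\end{document}
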